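\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newtheorem{definition}{DEFINITION}
\newtheorem{corollary}{COROLLARY}
\newcommand{\pf}{\noindent\textit{Proof.}~~}
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\head}[1]{\bigskip\begin{center}\textbf{\small #1}\end{center}}

\begin{document}

\begin{center}
\textbf{\large Circuit Preserving Edge Maps onto Regular Matroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

We prove that if a bijection from the edges of a 3-connected graph, finite or infinite, to the elements of a regular matroid carries circuits to circuits, then it is an isomorphism of matroids. The same holds for every binary target with no $S_8$ minor. This extends a theorem of Sanders and Sanders, in which the target is a graph, and yields a one-sided form of Whitney's planarity criterion.

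\head{1. INTRODUCTION}

Whitney [10] proved in 1932 that an edge bijection between finite 3-connected graphs which preserves circuits in both directions comes from an isomorphism of the graphs. Jung [3] extended this to infinite graphs in 1966, and in 1977 Sanders and Sanders [7] showed that one direction suffices. Call a bijection from the edges of $G$ to the edges of a graph, or to the elements of a matroid, a \emph{circuit injection} if it takes every circuit to a circuit. Call it \emph{trivial} if every circuit of the target arises in this way. The theorem of [7] says that a circuit injection from a 3-connected graph, finite or infinite, onto a graph without isolated vertices is induced by a vertex isomorphism, and so is trivial.

The same paper proposed replacing the target by a binary matroid. In 1987 Sanders [5] found that this is too much to ask: a finite graph of even order has a nontrivial circuit injection onto a binary matroid exactly when it is not Hamiltonian. He later [6] kept the target graphic and allowed the source to be a vertically 4-connected matroid. We know of no earlier result for a class of targets between the graphic and the binary matroids.

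Here we prove that \emph{every circuit injection from a 3-connected graph onto a matroid with no $U_{2,4}$ or $S_8$ minor is trivial}. The matroid $S_8$ is represented over $GF(2)$ by the four unit vectors together with $0111$, $1011$, $1101$, $1111$. It has both $F_7$ and $F_7^*$ as minors. So the result covers all regular matroids, all binary matroids without an $F_7$ minor, and all binary matroids without an $F_7^*$ minor. The proof uses the theorem of [7] and Seymour's decomposition theorem [8].

Graphs are simple unless we say otherwise, and may be infinite. Matroids may be infinite, but all circuits are finite. A minor of a matroid means a minor of a finite restriction, and a matroid is binary or regular if all its finite restrictions are. Other terminology follows [4].

Some hypothesis is needed on each side. Sending the three paths of $K_{2,3}$ to the three perfect matchings of $K_4$ is a nontrivial circuit injection from a 2-connected graph. The 3-connected graph $K_{3,4}$ has a nontrivial circuit injection onto a binary matroid, which we describe in Section 3.

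\head{2. THEOREMS AND PROOFS}

The main result is Theorem 5. Theorems 1 and 2 show that large 3-separations of the target come from vertex cuts of $G$. Theorem 3 treats cographic targets, and Theorem 4 treats regular ones.

Sums of sets are symmetric differences. Consider a circuit injection from a connected graph $G$ onto a binary matroid $N$, and identify both ground sets with $E$. Let $Z\subseteq Y$ be the cycle spaces of $G$ and $N$; a \emph{cycle} is a finite disjoint union of circuits. For finite $D\subseteq E$ let $\partial D$ be the set of vertices of odd degree in $D$, and put $W=\partial Y$. As $Z=\ker\partial$, we have $Y=\{D:\partial D\in W\}$. The injection is trivial exactly when $W=\{\emptyset\}$.

The nonempty even sets of vertices of a circuit $C$ are the sets $\partial D$ with $\emptyset\ne D\subsetneq C$. Hence $C$ is a circuit of $N$ exactly when no nonempty member of $W$ lies on $C$. This observation is essentially in [5], and it suggests the following terms.

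\begin{definition}
A pair $(G,W)$ consists of a 3-connected graph $G$ and a binary space $W$ of finite even sets of vertices, no nonempty member of which lies on a circuit. The nonempty members are called relations. We write $N=N(G,W)$ for the binary matroid with cycle space $Y=\{D:\partial D\in W\}$, and call the pair regular if $N$ is regular. A subgraph is faithful if its vertex set contains no relation.
\end{definition}

Every relation has at least four vertices. A connected subgraph is faithful exactly when every cycle of $N$ in it is a cycle of $G$. For $A\subseteq E$, let $Y_A$ consist of the members of $Y$ contained in $A$, and $W_A$ of the members of $W$ contained in $V(A)$. For a partition $(A,B)$ of $E$ put
\[
\lambda(A,B)=\dim Y/(Y_A+Y_B).
\]
For finite matroids this is $r(A)+r(B)-r(E)$. In general it is the supremum of its values on finite restrictions, and it does not increase on passing to a minor.

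An \emph{ear} of a subgraph $F$ is a path with distinct ends in $F$ and no other vertex or edge in $F$. A \emph{theta} is a union of three internally disjoint paths with the same two ends, called its \emph{branches}.

We quote four facts about finite matroids.
\begin{enumerate}
\item[(R1)] A 3-connected regular matroid is graphic, cographic or $R_{10}$, or has an $R_{12}$ minor. The matroid $R_{10}$ has ten elements and rank 5. The matroid $R_{12}$ has rank 6 and splits into two six-element sets $X_1,X_2$ of rank 4. Any regular matroid having it as a minor has a partition $(A,B)$ with $X_1\subseteq A$, $X_2\subseteq B$ and $\lambda(A,B)\le2$. See [8], [9, Ch.~11].
\item[(R2)] Let $(A,B)$ partition a 3-connected matroid represented over $GF(2)$, with $\lambda(A,B)=2$ and $|A|,|B|\ge4$. Then $A$, with the three nonzero vectors common to the spans of $A$ and $B$ adjoined, represents a matroid isomorphic to a minor. See [8], [4, Sect.~9.3].
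\item[(R3)] The generalized parallel connection of two regular matroids along a common triangle is regular. See [2], [4].
\item[(R4)] A 3-connected nonregular binary matroid with at least nine elements has an $S_8$ minor. This follows from the splitter theorem [8], [4, Ch.~12]: the nonregular 3-connected binary matroids on eight elements are $S_8$ and $AG(3,2)$, and each 3-connected binary single-element extension or coextension of $AG(3,2)$ has an $S_8$ minor.
\end{enumerate}

The first lemma collects two standard consequences of Menger's theorem.

\begin{lemma}
Let $G$ be 3-connected.

\textup{(a)} For any edges $e,g,h$, some circuit contains $e$, $g$ and both ends of $h$.

\textup{(b)} Let $(A,B)$ partition $E$, with $V(A)\cap V(B)=\{s_1,s_2,s_3\}\ne V(B)$. If $s_2$ meets at least two edges of $A$, then $A$ contains a path from $s_1$ through $s_2$ to $s_3$.
\end{lemma}
\pf (a) Take a circuit $C$ through $e$ and $g$. If $v$ is off $C$, the ends of a fan of three paths from $v$ cut $C$ into three arcs, one of which contains neither $e$ nor $g$. Replacing that arc by two paths of the fan gives a circuit through $e$, $g$, $v$ and the three ends. So we may assume that one end $u$ of $h$ is on $C$. If the other end is not, repeat the step with a fan having $h$ as one of its paths. Such a fan exists because $G-u$ is 2-connected.

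(b) Otherwise some vertex $c\ne s_2$ of $A$ meets every path in $A$ from $s_2$ to $\{s_1,s_3\}$. Let $u\ne c$ be a neighbor of $s_2$ in $A$. Then $u\notin V(B)$, and $\{c,s_2\}$ separates $u$ from $V(B)-V(A)$, a contradiction. \done

\begin{theorem}
Color the edges of a 3-connected graph $G$ with two colors, with color classes $A$ and $B$. Let $\pi$ be a linear map from $Z$ to a binary space of dimension at most $2$ such that, for circuits $C$, we have $\pi(C)=0$ if and only if $C$ is monochromatic. If $|A|,|B|\ge2$, then $\pi$ has rank $2$. If $|A|,|B|\ge5$, then $|V(A)\cap V(B)|=3$.
\end{theorem}
\pf Assume $|A|,|B|\ge2$ and put $S=V(A)\cap V(B)$. Call $\pi(C)$ the \emph{value} of $C$, and call a circuit \emph{mixed} if it has both colors. The \emph{pieces} of a subgraph are the components of its two color classes. An ear $M$ of $F$ is \emph{good} if it lies in a monochromatic circuit of $F\cup M$.

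\medskip\noindent\textit{Step 1. Let $F$ be a mixed circuit, or a theta containing one. If all ears of $F$ are good, then $F$ is a theta, and either $|S|=3$ or some color has at most three edges.}

Every edge outside $F$ lies on an ear. Any two edges at a vertex $v\notin F$ lie on a common ear, since $G-v$ is 2-connected. Each ear is monochromatic and has both ends in one piece of $F$ of its own color. Hence every vertex of $S$ meets both colors in $F$, and every piece of $G$ contains exactly one piece of $F$.

Form a bipartite multigraph $\Gamma$ whose nodes are the pieces, with an edge for each $s\in S$ joining the two pieces that contain $s$. It is connected, and its cycle rank is at most that of $F$. It has no bridge, since $G$ has no cut vertex. By 3-connectivity a node of degree 2 is a single edge of $G$. No two such nodes are adjacent, since $G$ has no vertex of degree 2.

Thus $\Gamma$ is not a circuit, and $F$ is a theta. Moreover $\Gamma$ arises from two loops at one node, or from three parallel edges, by subdividing each edge at most once. In the first case some color has two edges. In the second, as $\Gamma$ is bipartite, either all three edges are subdivided and some color has three edges, or none is and $|S|=3$. This proves Step 1.

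\medskip
A mixed circuit exists, and by Step 1 it has an ear which is not good. This gives a theta $\Theta$ whose three circuits are mixed. Their values are nonzero and sum to zero, so $\pi$ has rank 2.

Now suppose $|A|,|B|\ge5$ and $|S|\ne3$. Then $\Theta$ has an ear $M$ which is not good. Some cycle of $\Theta\cup M$ containing $M$ has value zero, and it cannot be a circuit. All nonempty cycles of a subdivided $K_4$ are circuits, so the ends of $M$ lie on one branch. The cycle is therefore the union of two edge-disjoint circuits $D,D'$, where $D'$ consists of the other two branches. They have the same nonzero value and at most two common vertices. The next three steps show that this is impossible.

\medskip\noindent\textit{Step 2. Circuits $D,D'$ of the same nonzero value cannot be vertex-disjoint.}

Otherwise three disjoint paths between them form a subdivided prism. Its cycle space has dimension 4, so it contains a cycle $z\ne\emptyset,D+D'$ of value zero. Both $z$ and $z+D+D'$ are circuits of value zero. They share a connecting path and together cover $D$. So $D$ is monochromatic, a contradiction.

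\medskip\noindent\textit{Step 3. Circuits $D,D'$ of the same nonzero value cannot have exactly one common vertex $x$.}

Otherwise two disjoint paths in $G-x$ from $D-x$ to $D'-x$ complete a subdivided wheel. It has hub $x$, a rim $R$, and spokes $P_1,P_2\subseteq D$ and $P_3,P_4\subseteq D'$. Let $r_i$ be the end of $P_i$ on $R$. Its only nonempty cycles which are not circuits are $D+D'$ and $R+D+D'$. Choose $z$ as in Step 2. As there, $z$ and $z+D+D'$ cannot both be circuits, so one of them is $R$. Thus $R$ is monochromatic, say of color $A$.

There are now vectors $g_1,\dots,g_4$ such that a circuit made of $P_i$, $P_j$ and an arc of $R$ has value $g_i+g_j$. We have $g_1+g_2=g_3+g_4\ne0$. The $g_i$ are distinct: if, say, $g_1=g_3$, then $g_2=g_4$, all spokes have color $A$, and $D$ is monochromatic. It follows that
\begin{equation}
\text{no two spokes lie entirely in $A$.}\tag{$*$}
\end{equation}
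Also, any three of the $g_i$ have all three nonzero vectors as their pairwise sums.

We claim that $\pi$ vanishes on the cycles of $G-x$. Let $F$ be the wheel with $x$ deleted. Since $G-x$ is 2-connected, its cycle space is spanned by $R$ and the circuits $C\subseteq F\cup M$ containing $M$, where $M$ is an ear of $F$ in $G-x$. Suppose such a $C$ has value $\gamma\ne0$.

If both ends of $M$ lie on one spoke $P_i$, choose $j,l\ne i$ with $g_j+g_l=\gamma$. Then $P_j$, $P_l$ and an arc of $R$ avoiding $r_i$ form a circuit of value $\gamma$ disjoint from $C$, contrary to Step 2.

Otherwise extend $M$ along spokes to an ear $M'$ of $R$. Call a spoke \emph{used} if its interior contains an end of $M$. Suppose there are unused spokes $P_j,P_l$ with $g_j+g_l=\gamma$. We may assume that $\{r_j,r_l\}$ is not the set of ends of $M'$. This is automatic if some spoke is used, and otherwise there are two pairs to choose from. Two disjoint arcs of $R$, not both trivial, join the ends of $M'$ to $r_j,r_l$. With $M'$, $P_j$ and $P_l$ they form a circuit of value $\gamma+g_j+g_l=0$ containing an edge of $R$. This contradicts $(*)$.

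In the remaining case $M$ joins the interiors of two spokes $P_i,P_k$, and the other spokes can be named so that $\gamma=g_i+g_j=g_k+g_l$. Go from $x$ along $P_i$ to $M$, across $M$, along $P_k$ to $r_k$, along $R$ to $r_j$, and back along $P_j$. This circuit has value zero and contains an edge of $R$, so $P_j\subseteq A$. Symmetrically $P_l\subseteq A$, contrary to $(*)$. The claim follows.

Every circuit of the 2-connected graph $G-x$ is thus monochromatic, so all edges of $B$ are incident with $x$. By the claim there is a function $h$ on the edges at $x$ such that a circuit through two of them, $e$ and $e'$, has value $h(e)+h(e')$. For distinct $e,e'\in B$ such a circuit exists and is mixed. Hence $h$ is one-to-one on $B$, and $|B|\le4$, a contradiction.

\medskip\noindent\textit{Step 4. The circuits $D,D'$ obtained from $\Theta\cup M$ cannot have two common vertices $x,y$.}

Otherwise $\Theta\cup M$ consists of four internally disjoint $x$--$y$ paths $P_1,\dots,P_4$. There are distinct vectors $g_1,\dots,g_4$, with sum zero, such that $\pi(P_i+P_j)=g_i+g_j$. As $G-\{x,y\}$ is connected, some ear $Q$ joins the interiors of two of the paths, say $P_1$ and $P_2$. Let $C_x$ and $C_y$ be the circuits of $P_1\cup P_2\cup Q$ which contain $Q$ and pass through $x$ and $y$ respectively.

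If $\pi(C_x)=g_1+g_3$, then $C_x+P_1+P_3$ and $C_x+P_2+P_4$ are circuits of value zero sharing $Q$. This makes $P_3\cup P_4$ monochromatic, which it is not. Likewise $\pi(C_x)\ne g_1+g_4$. Since $C_x+C_y=P_1+P_2$, one of $C_x,C_y$ has value $g_1+g_2$. It meets the circuit $P_3\cup P_4$, of the same value, in exactly one vertex. This contradicts Step 3. \done

\begin{theorem}
Let $(G,W)$ be a pair and $(A,B)$ a partition of $E$. Then $\lambda(A,B)\ge\min(|A|,|B|,2)$. If $\lambda(A,B)=2$ and $|A|,|B|\ge5$, then $|V(A)\cap V(B)|=3$ and $W=W_A+W_B$.
\end{theorem}
\pf Let $\pi:Z\to Y/(Y_A+Y_B)$ be the natural map. If a circuit $C$ of $G$ is in its kernel, then $C\cap A$ is a cycle of $N$, so it is empty or equal to $C$. Thus $\pi$ kills exactly the monochromatic circuits. In particular $\pi\ne0$ when $A$ and $B$ are nonempty, and Theorem 1 applies whenever $\lambda(A,B)\le2$. In the last assertion $\pi$ is onto, so $Y=Z+Y_A+Y_B$. Applying $\partial$ gives $W=W_A+W_B$. \done

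The next lemma lets us apply (R1)--(R4) to infinite matroids. A general decomposition of infinite matroids along 2-separations is given in [1]; we need only a compactness argument.

\begin{lemma}
Let $(G,W)$ be a pair and let $X\subseteq E$ be finite. Then $N$ has a finite 3-connected minor $N'$ with $N'|X=N|X$.
\end{lemma}
\pf Enlarge $X$ to the edge set of a 2-connected subgraph with at least four edges, so that $N|X$ is connected. Call a matroid containing $X$ \emph{tight} if it has no partition $(A,B)$ with $\lambda(A,B)\le1$ and $|A\cap X|,|B\cap X|\ge2$. Some finite restriction of $N$ is tight, for otherwise compactness gives a partition of $E$ contradicting Theorem 2. Let $N'$ be a smallest tight minor with $N'|X=N|X$. It is connected, since its component containing $X$ is tight.

Suppose $(A,B)$ is a 2-separation of $N'$, with $|B\cap X|\le1$. Then $N'$ is a 2-sum, whose summand on $A\cup\{p\}$ can be taken to be a proper minor of $N'$. If $B\cap X=\{e\}$, then $A$ spans $e$, and we may take $p=e$. In either case the summand has $N|X$ as a restriction. It is tight, since replacing $p$ by $B$ in a partition preserves $\lambda$. This contradicts the choice of $N'$. \done

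\begin{lemma}
If a regular pair $(G,W)$ has a relation, then some theta in $G$ is not faithful.
\end{lemma}
\pf Let $F$ be a minimal finite 2-connected subgraph which is not faithful. It is not a circuit, so $F=F'\cup P$, where $F'$ is 2-connected and faithful and $P$ is an ear of $F'$. Choose $D\in Y-Z$ inside $F$ with $K=D\cap P$ minimal. Since $F'$ is faithful, $\emptyset\ne K\ne P$. By minimality, every cycle of $N$ in $F'\cup K$ meets $P$ in $\emptyset$ or $K$.

Put $T=\partial(D\cap F')$, and let $F''$ be a minimal 2-connected subgraph of $F'$ containing $T$. If $F''$ is a circuit, join the ends of $P$ to it by two disjoint paths in $F'$. The resulting theta contains the relation $\partial D$, as required.

Suppose $F''$ is not a circuit. Let $T_2$ be the set of vertices of $T$ having degree 2 in $F''$. No circuit of $F''$ contains $T_2$; otherwise we could delete the last ear of an ear decomposition starting from that circuit and still keep $T$. Take a circuit of $F''$ containing as many vertices of $T_2$ as possible, and an ear of it in $F''$ through a further vertex of $T_2$. By maximality, each branch of the resulting theta $\Theta$ has an interior vertex in $T_2$.

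Extend $\Theta$ to a connected spanning subgraph $F^+$ of $F''$ with no further circuits, and choose $J\subseteq F^+$ with $\partial J=T$. The cycles of $N$ in $F^+\cup K$ are spanned by those of $\Theta$ together with $J+K$. Each branch has an edge in $J$ and an edge outside $J$, namely the two edges at its vertex of $T_2$. These six edges and one edge of $K$ give the seven nonzero linear functionals on this 3-dimensional space. Contracting the other edges of $F^+\cup K$ therefore produces $F_7^*$, contrary to regularity. \done

\begin{theorem}
If $(G,W)$ is a pair and every finite restriction of $N$ is cographic, then $W=\{\emptyset\}$.
\end{theorem}
\pf Otherwise, by Lemma 3, there is an unfaithful theta $\Theta$, with ends $x,y$ and branches $P_1,P_2,P_3$. Choose it with $P_1$ as short as possible. Then $P_1$ has an interior vertex, for otherwise all vertices of $\Theta$ lie on a circuit. Since $G-\{x,y\}$ is connected, some ear $Q$ of $\Theta$ joins an interior vertex $z$ of $P_1$ to the interior of another branch, say $P_2$.

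Write $N|(\Theta\cup Q)$ as the bond matroid of a connected multigraph $H$. Its cycles are the cuts $\delta(X)$ of $H$. Let $C=\delta(X)$ be a circuit of the graph $\Theta\cup Q$, and let $P$ be an ear of $C$ in that graph. We claim that \emph{$C\cup P$ is faithful if and only if all edges of $P$ lie on one side of the bond $C$ in $H$}.

Let $\delta(X')$ be one of the two other circuits of $C\cup P$. The cut $\delta(X\cap X')$ lies in $C\cup P$, and it meets $P$ in the edges of $P$ inside $X$. If $C\cup P$ is faithful, this set is $\emptyset$ or $P$. Conversely, suppose $P$ lies inside $X$. The complement $\overline X$ induces a connected subgraph containing no edge of $C\cup P$, so we may assume $X'\subseteq X$. Each of $\overline X$, $X'$, $X-X'$ is a side of one of the three bonds in $C\cup P$. So each induces a connected subgraph, and none of these subgraphs contains an edge of $C\cup P$. The cuts contained in $C\cup P$ thus form a space of dimension 2, and the claim follows.

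Let $C_x$ and $C_y$ be the circuits of $P_1\cup P_2\cup Q$ which contain $Q$ and pass through $x$ and $y$ respectively. The circuit $C_x$ and its ear $P_3\cup P_1[y,z]$ form a theta with the branch $P_1[x,z]$. This branch is shorter than $P_1$, so the theta is faithful. Hence $P_3$ lies on one side of $C_x$, and similarly on one side of $C_y$. It therefore lies on one side of $C_x+C_y=P_1\cup P_2$. By the claim $\Theta$ is faithful, a contradiction. \done

\begin{definition}
For $U\subseteq V(G)$ with $|U|\ge4$, let $G_U$ be the graph on $U$ in which two vertices are adjacent if $G$ joins them by a path with no interior vertex in $U$.
\end{definition}

If $G$ is 3-connected then so is $G_U$, and $(G_U)_{U'}=G_{U'}$ for $U'\subseteq U$.

\begin{lemma}
Let $(G,W)$ be a regular pair, and let $(A,B)$ partition $E$, with $\lambda(A,B)=2$ and $|A|,|B|\ge5$. Write $S=V(A)\cap V(B)=\{s_1,s_2,s_3\}$. Call $s_i$ pendant in $B$ if it meets exactly one edge of $B$. In that case let this pendant edge be $s_is_i'$, and otherwise let $s_i'=s_i$. Put $U=V(A)\cup\{s_1',s_2',s_3'\}$.

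Then the $s_i'$ are distinct, and $G_U$ consists of $A$, the pendant edges and a triangle $s_1's_2's_3'$. Moreover $(G_U,W_A)$ is a regular pair.
\end{lemma}
\pf Both $A$ and $B$ have vertices outside $S$, and each component of $G-S$ is adjacent to all of $S$. So $s_i'\notin V(A)$ when $s_i$ is pendant. If $s_1'=s_2'$, then $\{s_1',s_3\}$ would cut off any other vertex of $V(B)-S$; so there is none and $|B|=3$, a contradiction. Thus the $s_i'$ are distinct.

Let $B'$ be $B$ without its pendant edges. It meets $E-B'$ in exactly the vertices $s_i'$, each of which meets at least two edges of $B'$. If $U=V(G)$, then $B'$ is a triangle. Otherwise every component of $G-U$ has exactly the three $s_i'$ as neighbors. This gives the description of $G_U$.

Consider a circuit of $G_U$ other than this triangle. If it uses one edge of the triangle and that edge is not in $G$, replace the edge by a path through $G-U$. If it uses two, replace them by a path in $B'$ given by Lemma 1(b). In all cases its vertices lie on a circuit of $G$, so $(G_U,W_A)$ is a pair.

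Let $\Delta$ be a triangle of three new edges on $S$. Let $N_1$ be the binary matroid on $A\cup\Delta$ whose cycles are the sets $D$ with $\partial D\in W_A$. Consider also the cycle matroid of the multigraph formed by $\Delta$, the pendant edges and the triangle $s_1's_2's_3'$. Then $N(G_U,W_A)$ is a restriction of the generalized parallel connection of these two matroids along $\Delta$. By (R3) it suffices to show that $N_1|(A_0\cup\Delta)$ is regular for every finite $A_0\subseteq A$.

Apply Lemma 2 to a finite set containing $A_0$, at least four edges of each color, and paths of each color between every two vertices of $S$. The induced partition of $N'$ has $\lambda\le2$. The chosen paths show that the spans of its two sides share three nonzero vectors, corresponding to the edges of $\Delta$. By (R2), $N_1|(A_0\cup\Delta)$ is isomorphic to a minor of $N'$, and so is regular. \done

\begin{theorem}
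If $(G,W)$ is a regular pair, then $W=\{\emptyset\}$.
\end{theorem}
\pf Suppose not. Among all regular pairs, and all finite edge sets $D$ for which $T=\partial D$ is a relation, choose $(G,W)$ and $D$ with $|D|$ least.

Consider all $(U,W')$ such that $V(D)\subseteq U\subseteq V(G)$, $T\in W'\subseteq W$, and $(G_U,W')$ is a regular pair. The intersection $(U,W')$ of a chain of these, $(U_\alpha,W_\alpha)$, is again one. Indeed, let $F$ be a finite subgraph of $G_U$. Far enough down the chain, $F$ is a subgraph of $G_{U_\alpha}$, and $W_\alpha$ and $W'$ have the same members inside $V(F)$. By Zorn's lemma there is a minimal $(U,W')$. Replacing $(G,W)$ by $(G_U,W')$, we may assume that
\begin{equation}
\text{the only such $(U,W')$ is $(V(G),W)$.}\tag{$**$}
\end{equation}

We show that $N$ has no $R_{12}$ minor. If it has one, then (R1), compactness and Theorem 2 give a partition $(A,B)$ with $X_1\subseteq A$, $X_2\subseteq B$ and $\lambda(A,B)=2$. Use the notation of Lemma 4, and write $T=T_A+T_B$ with $T_A\in W_A$ and $T_B\in W_B$. The set
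\[
\sigma=\partial(D\cap A)+T_A=\partial(D\cap B)+T_B
\]
is an even subset of $S$, so we may assume that it is $\emptyset$ or $\{s_1,s_2\}$. In the first case let $L_B=\emptyset$. In the second let $L_B$ be the path $s_1,s_1',s_2',s_2$ of $G_U$, with repetitions omitted. Put $\ell_B=|L_B|$, and define $\ell_A$ in the same way with $A$ and $B$ exchanged. No vertex is pendant in both $A$ and $B$, so $\ell_A+\ell_B\le4$.

In the regular pair $(G_U,W_A)$ we have $\partial((D\cap A)+L_B)=T_A$. By the choice of $D$, and by symmetry,
\[
T_A\ne\emptyset\ \Rightarrow\ |D\cap B|\le\ell_B,
\qquad
T_B\ne\emptyset\ \Rightarrow\ |D\cap A|\le\ell_A .
\]

\noindent\textit{Case 1. One of $T_A,T_B$ is empty, say $T_B$.}

Then $T_A=T$ and $\partial(D\cap B)=\sigma$. Any $s_1$--$s_2$ path in $B$ uses the pendant edges at $s_1$ and $s_2$, where present, and at least one more edge. So $|D\cap B|\le\ell_B$ forces $D\cap B=L_B$, and hence $V(D)\subseteq U$. By $(**)$, $U=V(G)$ and $W=W_A$.

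As $|B|\ge6$, it follows that $B$ is a triangle with three pendant edges, and $B=X_2$. It is faithful, because a relation inside $V(B)$ would lie in $S$. So $B$ has rank 5 in $N$, but rank 4 in the $R_{12}$ minor. Contracting elements of $A$ lowers $\lambda$ by as much as it lowers the rank of $B$. The minor therefore has $\lambda(X_1,X_2)\le1$, whereas $\lambda(X_1,X_2)=4+4-6=2$.

\medskip\noindent\textit{Case 2. Both $T_A$ and $T_B$ are nonempty.}

The relation $T_B=\partial(D\cap B)+\sigma$ lies on no circuit. By Lemma 1(a), an edge and two vertices always lie on a circuit, so $|D\cap B|\ge2$. Likewise $|D\cap A|\ge2$. Hence $\ell_A=\ell_B=|D\cap B|=2$ and $\sigma=\{s_1,s_2\}$. We may assume that $s_1$ is pendant in $B$, and that $s_2$ is pendant in $A$, with pendant edge $e$.

By Lemma 1(a), some circuit $C$ contains $e$ and the ends of both edges of $D\cap B$. As $|S|=3$, the set $C\cap A$ is a single path from $s_2$ to $s_1$ or $s_3$. If $s_1$ is not on $C$, replace this path by a path in $A$ from $s_2$ through $s_1$ to $s_3$. Lemma 1(b) provides one, since $s_1$ is not pendant in $A$. We obtain a circuit containing $T_B$, a contradiction.

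\medskip
Thus $N$ has no $R_{12}$ minor. Nor is $N$ isomorphic to $R_{10}$: a 3-connected graph with ten edges has at most six vertices, and a relation would then make the rank of $N$ at most 4. Apply Lemma 2 and (R1), with $X=E$ or $|X|\ge11$. They show that each finite restriction of $N$ is graphic or cographic. Any two finite restrictions lie in a third, so either all are graphic or all are cographic.

The second alternative contradicts Theorem 3. In the first, each finite $X\subseteq E$ has a partition of $X\times\{0,1\}$ into vertices which represents $N|X$. By compactness, $N$ is then the cycle matroid of a graph $G'$ without isolated vertices. This graph is simple, since any two edges lie on a common circuit of length at least three. By the theorem of [7], the circuit injection from $G$ onto $G'$ is induced by a vertex isomorphism. So $W=\{\emptyset\}$, a contradiction. \done

\begin{theorem}
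Let $G$ be a 3-connected graph, finite or infinite, and let $N$ be a matroid with no minor isomorphic to $U_{2,4}$ or $S_8$. Then every circuit injection from $G$ onto $N$ is an isomorphism from the cycle matroid of $G$ to $N$.
\end{theorem}
\pf By Tutte's theorem [4], $N$ is binary, so $N=N(G,W)$ for a pair $(G,W)$. If $|E|\le8$, then $G$ has at most five vertices and is Hamiltonian, so there is no relation. Let $|E|\ge9$. If $N$ had a nonregular finite restriction, we could take it to have at least nine elements, and Lemma 2 and (R4) would give an $S_8$ minor. Hence $N$ is regular, and Theorem 4 applies. \done

\begin{corollary}
A finite 3-connected graph $G$ is planar if and only if some bijection from $E(G)$ to the edges of a multigraph takes every circuit to a bond.
\end{corollary}
\pf If $G$ is planar, use its dual. Conversely, Theorem 5 shows that such a bijection makes the multigraph an abstract dual of $G$. So $G$ is planar by Whitney's criterion [11]. \done

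\head{3. GENERALIZATIONS}

For finite $G$ the map in Theorem 5 need only be onto, provided $N$ is not a single circuit. Sanders [6] showed that the fibers of a circuit preserving map from a connected matroid onto such a binary matroid are series classes. A 3-connected graph has no two edges in series, so the map is one-to-one.

The source cannot be taken to be an arbitrary 3-connected regular matroid, even when the target is a graph. Triangulate the projective plane by $K_6$; the dual graph is the Petersen graph. A bond of $K_6$ has 5, 8 or 9 edges and corresponds to a 2-regular subgraph of the dual. As the Petersen graph has girth 5, this subgraph is a single circuit. We obtain a circuit injection from $M^*(K_6)$, of rank 10, onto a graphic matroid of rank 9. Thus vertical 4-connectivity in [6] cannot be weakened to 3-connectivity.

There is little room to enlarge the excluded binary minor. No circuit of $K_{3,4}$ contains the larger color class $T$. Hence $N_0=N(K_{3,4},\{\emptyset,T\})$, a binary matroid of rank 5 with twelve elements, is the target of a nontrivial circuit injection. Any binary matroid which can replace $S_8$ in Theorem 5 must therefore be a minor of $N_0$. We have not determined which minors can. The most natural candidate is $AG(3,2)$, the restriction of $N_0$ to a subgraph $K_{2,4}$ containing $T$. Theorems 1 and 2 hold for all binary targets, but our use of the decomposition theorem does not extend to those with no $AG(3,2)$ minor, and we leave that case open.

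\head{REFERENCES}
\begin{enumerate}
\item E. AIGNER-HOREV, R. DIESTEL AND L. POSTLE, The structure of 2-separations of infinite matroids, arXiv:1201.1135.
\item T. BRYLAWSKI, Modular constructions for combinatorial geometries, \textit{Trans. Amer. Math. Soc.} \textbf{203} (1975), 1--44.
\item H. A. JUNG, Zu einem Isomorphiesatz von H. Whitney f\"ur Graphen, \textit{Math. Ann.} \textbf{164} (1966), 270--271.
\item J. OXLEY, ``Matroid Theory,'' 2nd ed., Oxford University Press, 2011.
\item J. H. SANDERS, Circuit preserving edge maps II, \textit{J. Combin. Theory Ser. B} \textbf{42} (1987), 146--155; arXiv:1712.02891.
\item J. H. SANDERS, A theorem on matroid homomorphism, arXiv:1711.08096.
\item J. H. SANDERS AND D. SANDERS, Circuit preserving edge maps, \textit{J. Combin. Theory Ser. B} \textbf{22} (1977), 91--96; arXiv:1711.09341.
\item P. D. SEYMOUR, Decomposition of regular matroids, \textit{J. Combin. Theory Ser. B} \textbf{28} (1980), 305--359.
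\item K. TRUEMPER, ``Matroid Decomposition,'' revised ed., Leibniz, 1998.
\item H. WHITNEY, Congruent graphs and the connectivity of graphs, \textit{Amer. J. Math.} \textbf{54} (1932), 150--168.
\item H. WHITNEY, Non-separable and planar graphs, \textit{Trans. Amer. Math. Soc.} \textbf{34} (1932), 339--362.
\end{enumerate}
\end{document}
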